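\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\G}{\mathfrak g}\newcommand{\N}{\mathfrak n}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}\newcommand{\eps}{\epsilon}\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title[PBW and duality theorems via the antipode]
{PBW and duality theorems for quantum groups via the square of the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

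\begin{abstract}
We prove the PBW and duality theorems for symmetrizable quantum Kac-Moody
algebras by one induction on the degree $\al$ of a relation. The case
$(\al,\al)\le0$ follows from a formula for the square of the antipode, and
the case $(\al,\al)>0$ from an $\mathfrak{sl}_2$ computation. Neither the
Gabber-Kac theorem nor a Casimir operator is needed. The second computation
also proves both theorems for quantum current algebras of finite type.
\end{abstract}

\maketitle

\section{Outline of results}

\subsection{Quantum Kac-Moody algebras}\label{KM}

Fix a generalized Cartan matrix $A=(a_{ij})_{1\le i,j\le n}$ and positive
integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. Equip $\ZZ^n$, whose standard basis
is $(\eps_i)$, with the form $(\eps_i,\eps_j)=d_ia_{ij}$. As in \cite{E},
sect.\ 2.1.4, the Kac-Moody algebra $\G$ is given by the Chevalley-Serre
presentation, and its positive part $\N_+$ has generators $\bar e_i$ and
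relations $(\ad\bar e_i)^{1-a_{ij}}\bar e_j=0$, $i\ne j$.

Put $R=\CC[[\hbar]]$ and $q=e^\hbar$. Let $F=R\langle e_1,\dots,e_n\rangle$,
graded by $|e_i|=\eps_i$, and let $J$ be the two-sided ideal generated by
$$
s_{ij}=\sum_{k=0}^{1-a_{ij}}(-1)^k\qb{1-a_{ij}}{k}{q^{d_i}}
e_i^ke_je_i^{1-a_{ij}-k},\qquad i\ne j,
$$
where the $q$-binomial coefficients are the symmetric ones. Set
$U_\hbar\N_+=F/J$. Our main purpose is to give a short proof of the following
theorem (\cite{E}, Thm.\ 1.1).

\begin{thm}\label{PBW}
The $R$-module $U_\hbar\N_+$ is free, and $e_i\mapsto\bar e_i$ identifies the
algebras $U_\hbar\N_+/\hbar U_\hbar\N_+$ and $U\N_+$.
\end{thm}

The same induction gives the two companion statements. Let $B$ be the
symmetric bilinear form on $F$ for which words of different lengths are
orthogonal and
\begin{equation}\label{B}
B(e_{i_1}\cdots e_{i_p},e_{j_1}\cdots e_{j_p})
=\sum_{\sigma}\ \prod_{s<t,\ \sigma(s)>\sigma(t)}q^{-(\eps_{i_s},\eps_{i_t})},
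\end{equation}
the sum being over the $\sigma\in\mathfrak S_p$ with $j_{\sigma(s)}=i_s$ for
all $s$. The morphism from $F$ to the quantum shuffle algebra which sends
$e_i$ to $[v_i]$ is
$p_\hbar(x)=\sum B(x,e_{j_1}\cdots e_{j_p})[v_{j_1}|\cdots|v_{j_p}]$.

\begin{cor}\label{shuffle}
$p_\hbar$ identifies $U_\hbar\N_+$ with the subalgebra generated by the $[v_i]$.
\end{cor}

Let $U_\hbar\N_-$ be a second copy of $F/J$, with generators $f_i$. In degree
$\al=\sum\al_i\eps_i$, Drinfeld's pairing between $U_\hbar\N_+$ and
$U_\hbar\N_-$ is the one induced by $\prod_i(\hbar d_i)^{-\al_i}B$.

\begin{thm}\label{dual}
Drinfeld's pairing is nondegenerate.
\end{thm}

Over the field of rational functions in $q$, Thm.\ \ref{dual} is \cite{L},
Cor.\ 33.1.5, and Cor.\ \ref{shuffle} is in \cite{R}; see also \cite{S}.

\subsection{Quantum current and Feigin-Odesskii algebras}\label{QC}

Here $A$ is of finite type and $L\N_+=\N_+\otimes\CC[t,t^{-1}]$. Let $\cF$ be
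the free $R$-algebra on symbols $e_i[k]$, $k\in\ZZ$, of degree $\eps_i$, and
put $e_i(z)=\sum_ke_i[k]z^{-k}$. Consider the relations
\begin{gather}
(q^{d_ia_{ij}}z-w)e_i(z)e_j(w)=(z-q^{d_ia_{ij}}w)e_j(w)e_i(z),\label{quad}\\
\Sym_{z_1,\dots,z_N}\sum_{k=0}^N(-1)^k\qb Nk{q^{d_i}}
e_i(z_1)\cdots e_i(z_k)e_j(w)e_i(z_{k+1})\cdots e_i(z_N)=0,\label{serre}
\end{gather}
where $i\neq j$ and $N=1-a_{ij}$ in (\ref{serre}). Their coefficients generate
an ideal $\cJ$. Keeping from (\ref{serre}) only the coefficients of
$z_1^0\cdots z_N^0w^l$, $l\in\ZZ$, we get an ideal $\wt\cJ\subset\cJ$. Set
$$
U_\hbar L\N_+=\cF\Big/\bigcap_m(\cJ+\hbar^m\cF),\qquad
\wt U_\hbar L\N_+=\cF\Big/\bigcap_m(\wt\cJ+\hbar^m\cF).
$$
Let $U_\hbar L\N_+^{top}$ and $\wt U_\hbar L\N_+^{top}$ be the quotients of
the $\hbar$-adic completion of $\cF$ by the closures of $\cJ$ and $\wt\cJ$.

\begin{thm}[\cite{E}, Thm.\ 1.3]\label{PBWL}
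1) The $R$-module $U_\hbar L\N_+$ is free, and
$e_i[k]\mapsto\bar e_i\otimes t^k$ identifies its reduction modulo $\hbar$
with $UL\N_+$.

2) The natural map $\wt U_\hbar L\N_+\to U_\hbar L\N_+$ is an isomorphism.

3) Both $U_\hbar L\N_+^{top}$ and $\wt U_\hbar L\N_+^{top}$ are the
$\hbar$-adic completion of $U_\hbar L\N_+$. In particular they are
topologically free, with reduction $UL\N_+$.
\end{thm}

Let $X_\al$ be a set of variables, $\al_i$ of which have colour $i$. The
degree $\al$ part of the Feigin-Odesskii algebra $FO$ consists of the
colour-symmetric elements of $D^{-1}R[t^{\pm1},t\in X_\al]$, where $D$ is the
product of the differences of variables of distinct colours. For $t,t'$ of
colours $i,j$, put $\zeta(t,t')=(t-q^{d_ia_{ij}}t')/(t-t')$. The product is
$$
(P*Q)(X)=\sum_{X=Y\sqcup Z}P(Y)Q(Z)\prod_{t\in Y,\,t'\in Z}\zeta(t,t').
$$
(The arguments of $\zeta$ are in the opposite order in \cite{E}; our order is
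the one compatible with (\ref{quad}).) Let $i_\hbar:\cF\to FO$ be the algebra
morphism sending $e_i[k]$ to $t^k$, with $t$ of colour $i$.

\begin{cor}\label{FO}
$i_\hbar$ identifies $U_\hbar L\N_+$ with the subalgebra of $FO$ generated by
the parts of degrees $\eps_1,\dots,\eps_n$.
\end{cor}

Define $U_\hbar L\N_-$ like $U_\hbar L\N_+$, with generators $f_i[k]$ and with
$q^{-1}$ in place of $q$. Words of different lengths pair to zero, and
$e_{i_1}[k_1]\cdots e_{i_p}[k_p]$ pairs with $f_{j_1}[l_1]\cdots f_{j_p}[l_p]$
to $\prod_s(\hbar d_{i_s})^{-1}$ times the constant term of
\begin{equation}\label{BL}
\sum_\sigma\ \prod_sz_s^{k_s+l_{\sigma(s)}}
\prod_{s<u,\ \sigma(s)>\sigma(u)}
\frac{q^{(\eps_{i_s},\eps_{i_u})}z_u-z_s}{z_u-q^{(\eps_{i_s},\eps_{i_u})}z_s}.
\end{equation}
Here $\sigma$ is as in (\ref{B}), and the fractions are expanded in powers of
$z_s/z_u$.

\begin{thm}\label{dualL}
This defines a nondegenerate pairing of $U_\hbar L\N_+$ with $U_\hbar L\N_-$.
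\end{thm}

\subsection{}

The earlier proofs of the results of sect.\ \ref{KM} known to us depend on the
Gabber-Kac theorem \cite{GK} or on a Casimir operator. Lusztig \cite{L}
compares characters of integrable modules. Enriquez \cite{E} builds a Lie
bialgebra from the shuffle algebra and dualizes it. Etingof and Kazhdan
\cite{EK} apply their quantization functor. The quickest route specializes
Verma modules at $q=1$, an approach for which \cite{E} refers to Rosso. It
still has to quote that an element of $U\N_+$ which commutes with the negative
Chevalley generators is a scalar, and this statement contains the Gabber-Kac
theorem.

Sect.\ \ref{proofKM} uses none of this. Its only external inputs are the
$q$-binomial theorem and elementary facts on modules over $R$. The Casimir
argument is replaced by Lemma \ref{neg}, where the identity
$1-S^2=(1-S)(1+S)$ for the antipode is divided by $\hbar$.

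Several ingredients are borrowed. The plan of opposing a quadratic condition
on the degree of a minimal relation to an antidominance condition is that of
Gabber and Kac (\cite{K}, Thm.\ 9.11). The coproduct, form and skew
derivations of sect.\ \ref{radical} are those of \cite{L}, chap.\ 1. Over a
field, the link between relations of Nichols algebras and fixed vectors of the
full twist is known, see Fang \cite{F}; Xiong (\cite{X}, sect.\ 2) obtains it
from the fact that $S^2$ fixes primitive elements. Over $R$, that fact only
shows that a minimal extra relation is killed by $\hbar$. The division by
$\hbar$ is what excludes torsion, and we have not found it in the literature.

Sect.\ \ref{proofQC} treats current algebras with the $\mathfrak{sl}_2$
computation alone. It needs neither the topological Lie bialgebras of \cite{E},
nor the Drinfeld-Jimbo presentation (\cite{Be,Da}), nor Lyndon words
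(\cite{NT}). We do not discuss the results of \cite{E} on $R$-matrices,
Yangians and toroidal algebras.

\section{Quantum Kac-Moody algebras (proofs of the results of sect.\ \ref{KM})}
\label{proofKM}

Let $I$ be the radical of $B$. We will show that $I=J$. A submodule $M$ of an
$R$-module $M'$ is called saturated if $M\cap\hbar M'=\hbar M$.

\subsection{The radical}\label{radical}

Give $F\otimes F$ the product
$(x\otimes y)(x'\otimes y')=q^{-(|y|,|x'|)}xx'\otimes yy'$, and let
$\Delta:F\to F\otimes F$ be the algebra morphism with
$\Delta e_i=e_i\otimes1+1\otimes e_i$. Sorting the permutations in (\ref{B})
according to the letters sent into $y$, we find
$$
B(x,yz)=(B\otimes B)(\Delta x,y\otimes z).
$$
So $I$ is a graded two-sided ideal with $I[0]=0$. It is saturated, hence the
components of $F/I$ are free of finite rank, and $B$ has nonzero determinant
on each of them. The radical of $B\otimes B$ is therefore
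$$
K=I\otimes F+F\otimes I .
$$
In particular, $K$ is saturated and contains $\Delta(I)$.

For a word $w=e_{i_1}\cdots e_{i_p}$, let $w_s$ be $w$ with its $s$th letter
deleted, and set
$$
r_i^\pm(w)=\sum_{s:\,i_s=i}q^{\pm\sum_{t>s}(\eps_i,\eps_{i_t})}\,w_s .
$$
Then $r_i^\pm(xy)=q^{\pm(\eps_i,|y|)}r_i^\pm(x)y+xr_i^\pm(y)$, and (\ref{B})
gives
\begin{equation}\label{adj}
B(x,ye_i)=B(r_i^-x,y),\qquad B(x,e_iy)=q^{-(\eps_i,|y|)}B(r_i^+x,y).
\end{equation}
Hence the $r_i^\pm$ preserve $I$. Recall also the $q$-binomial theorem
\begin{equation}\label{qbin}
\sum_{k=0}^N(-1)^k\qb Nkv y^k=\prod_{m=0}^{N-1}(1-v^{N-1-2m}y).
\end{equation}

\begin{lemma}\label{JinI}
Every $r_l^\pm$ kills every $s_{ij}$. Consequently $J\subset I$.
\end{lemma}

\begin{proof}
Put $u_0=e_j$ and $u_{k+1}=e_iu_k-q^{-(\eps_i,|u_k|)}u_ke_i$. By (\ref{qbin}),
$u_{1-a_{ij}}=\pm s_{ij}$. By induction, $r_l^-u_k=0$ for $l\ne j$, and
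$$
r_j^-u_k=\prod_{m=0}^{k-1}(1-q^{-2d_i(a_{ij}+m)})\,e_i^k,
$$
which vanishes for $k=1-a_{ij}$. The substitution $q\mapsto q^{-1}$ fixes
$s_{ij}$ and gives the claim for $r_l^+$. Finally $s_{ij}\in I$ by (\ref{adj}).
\end{proof}

In the next two lemmas we fix $\al\in\NN^n\setminus\{0\}$ and assume that
\begin{equation}\label{ind}
I[\beta]=J[\beta]\quad\text{for all $\beta$ of smaller height than $\al$.}
\end{equation}

\subsection{Degrees with $(\al,\al)\le0$}

For a word $e_{i_1}\cdots e_{i_p}$ of degree $\beta$, set
$$
c(\beta)=\sum_{s<t}(\eps_{i_s},\eps_{i_t})
=\tfrac12(\beta,\beta)-\sum_id_i\beta_i,
$$
$$
S(e_{i_1}\cdots e_{i_p})=(-1)^pq^{-c(\beta)}e_{i_p}\cdots e_{i_1}.
$$
Then $S(xy)=q^{-(|x|,|y|)}S(y)S(x)$, and $S^2=q^{-2c(\beta)}$ on $F[\beta]$.
As $S(s_{ij})$ is proportional to $s_{ij}$, we have $S(J)\subset J$.

Put $\mu(y\otimes z)=S(y)z$. Then $\mu\Delta=0$ in nonzero degrees, that is,
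$S$ is the antipode. Indeed, if $\Delta y=\sum y'\otimes y''$, then
$$
\Delta(e_iy)=\sum\big(e_iy'\otimes y''+q^{-(\eps_i,|y'|)}y'\otimes e_iy''\big),
$$
and $\mu$ kills each bracket.

\begin{lemma}\label{neg}
If $(\al,\al)\le0$, then $I[\al]=J[\al]$.
\end{lemma}

\begin{proof}
Let $x\in I[\al]$ and $u=\Delta x-x\otimes1-1\otimes x$. Then $u\in K$ and
$\mu(u)=-(1+S)x$. Define
$$
\tau(y\otimes z)=q^{-(|y|,|z|)}\,z\otimes S^2(y),
$$
so that $\mu\tau=S\mu$. We obtain
$$
\mu(\tau u-u)=(1-S)(1+S)x=(1-q^{-2c(\al)})\,x .
$$

In each bidegree, $\tau$ is the flip times a power of $q$. So $\tau$ preserves
$K$, and $\tau u\equiv u$ modulo $\hbar$ because $\Delta$ is cocommutative
modulo $\hbar$. Since $K$ is saturated, $\tau u-u=\hbar u'$ with $u'\in K$.
The components of $u'$ have bidegrees $(\beta,\al-\beta)$ with
$\beta\ne0,\al$. By (\ref{ind}), $u'$ lies in $J\otimes F+F\otimes J$. Thus
$$
\frac{1-q^{-2c(\al)}}{\hbar}\,x=\mu(u')\in J .
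$$
As $c(\al)<0$, the coefficient of $x$ is a unit of $R$, and $x\in J$.
\end{proof}

\subsection{Degrees with $(\al,\al)>0$}

\begin{lemma}\label{pos}
If $(\al,\al)>0$, then $I[\al]=J[\al]$.
\end{lemma}

\begin{proof}
Choose $i$ with $(\eps_i,\al)>0$, and write $\la(y)=(\eps_i,|y|)/d_i$ for
homogeneous $y$. The operators $r_i^+$ and $(r_i^+-r_i^-)/2d_i\hbar$ preserve
$I$, since $I$ is saturated. Their reductions modulo $\hbar$ are
$$
\pa(w)=\sum_{s:\,i_s=i}w_s,\qquad
\phi(w)=\sum_{s:\,i_s=i}\Big(\sum_{t>s}a_{ii_t}\Big)w_s .
$$
The first is a derivation, and the second satisfies
$$
\phi(yz)=\phi(y)z+y\phi(z)+\la(z)\pa(y)z .
$$
Both kill the classical Serre elements, by Lemma \ref{JinI}. Hence they act on
$F/(J+\hbar F)=U\N_+$. With $E=\ad\bar e_i$, these Leibniz rules give
$$
\pa Ez=E\pa z,\qquad \phi Ez=E\phi z+\la(z)z-2\pa(z)\bar e_i .
$$
By induction on $k\geq1$, it follows that
\begin{equation}\label{sl2}
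\pa y=\phi y=0\quad\Longrightarrow\quad
\phi E^ky=k(\la(y)+k-1)E^{k-1}y .
\end{equation}

Let $x\in I[\al]$, with image $y$ in $U\N_+$. By (\ref{ind}) in degree
$\al-\eps_i$, we have $\pa y=\phi y=0$. The derivation $E$ is nilpotent on
each generator of $U\N_+$, so $E^ky=0$ for some $k$. As $\la(y)>0$,
(\ref{sl2}) shows that $E^ky=0$ implies $E^{k-1}y=0$. Therefore $y=0$.

This means that $I[\al]\subset J+\hbar F$. Since $I$ is saturated and contains
$J$, we get $I[\al]=J[\al]+\hbar I[\al]$. Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Proofs of Thm.\ \ref{PBW}, Cor.\ \ref{shuffle} and Thm.\ \ref{dual}}

We have $I[0]=J[0]=0$, so Lemmas \ref{neg} and \ref{pos} give $I=J$ by
induction on the height. Hence $U_\hbar\N_+=F/I$ is free. Its reduction modulo
$\hbar$ is $U\N_+$, because the $s_{ij}$ reduce to the classical Serre
elements. This is Thm.\ \ref{PBW}. Cor.\ \ref{shuffle} and Thm.\ \ref{dual}
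follow, since $I$ is both the kernel of $p_\hbar$ and the radical of $B$.
\qed

\section{Quantum current algebras of finite type
(proofs of the results of sect.\ \ref{QC})}\label{proofQC}

Let $\cI=\ker i_\hbar$. In each degree $\cF/\cI$ embeds in a free module over
the principal ring $R$. So $\cF/\cI$ is free, and $\cI$ is saturated. For a
word $w=e_{j_1}[k_1]\cdots e_{j_p}[k_p]$ of degree $\al$,
\begin{equation}\label{ih}
i_\hbar(w)=\sum t_1^{k_1}\cdots t_p^{k_p}\prod_{s<u}\zeta(t_s,t_u),
\end{equation}
summed over the orderings $(t_1,\dots,t_p)$ of $X_\al$ in which each $t_s$ has
colour $j_s$.

\subsection{The relations hold in $FO$}

The next lemma is in \cite{E2} and rests on an identity of Jing \cite{J}. We
include a proof, by the specialization customary for wheel conditions.

\begin{lemma}\label{rel}
$\cJ\subset\cI$.
\end{lemma}

\begin{proof}
Put $v=q^{d_i}$ and $a=a_{ij}$. By (\ref{ih}), relation (\ref{quad}) amounts
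to the identity $(v^at-t')\zeta(t,t')=(t-v^at')\zeta(t',t)$, which is clear.
After multiplication by $\prod_s(z_s-w)$, relation (\ref{serre}) amounts to
the vanishing of
$$
G=\Sym_z\prod_{s<u}\frac{z_s-v^2z_u}{z_s-z_u}
\sum_{k=0}^N(-1)^k\qb Nkv\prod_{s\le k}(z_s-v^aw)\prod_{s>k}(v^az_s-w),
$$
where $a=1-N$. Now $G$ is an antisymmetrized polynomial divided by the
Vandermonde determinant. It is thus a polynomial, symmetric in the $z_s$, of
degree at most one in each of them, and homogeneous of degree $N$ in $(z,w)$.
So $G=\sum_mc_m\sigma_m(z)w^{N-m}$, with $c_m\in R$ and $\sigma_m$ the
elementary symmetric polynomials.

It suffices to show that $G$ vanishes at $z_s=v^{2s}$, because no $\sigma_m$
vanishes there. At this point the factors $z_s-v^2z_u$ kill all terms of the
symmetrization except that of the identity. Moreover
$$
\prod_{s\le k}(v^{2s}-v^aw)\prod_{s>k}(v^{a+2s}-w)
=(v^{N+1}-w)\,v^{(1-N)k}P(v^{2k}),
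$$
where $P(y)=\prod_{m=1}^{N-1}(v^{2m+1-N}y-w)$. As $\deg P<N$, the sum over $k$
is a combination of the values of (\ref{qbin}) at $y=v^{1-N+2m}$, $0\le m<N$.
These values are all zero.
\end{proof}

\subsection{Reduction modulo $\hbar$}

Put $\bar\cF=\cF/\hbar\cF$, and let $\bar\cI$ and $\cN$ be the images of $\cI$
and $\wt\cJ$ in $\bar\cF$. The ideal $\cN$ is generated by the elements
$$
\rho=[e_j[k+1],e_l[k']]-[e_j[k],e_l[k'+1]],\qquad
\theta=(\ad e_j[0])^{1-a_{jl}}e_l[k]\quad(j\ne l).
$$
Let $\cK$ be the kernel of the surjection $\bar\cF\to UL\N_+$,
$e_j[k]\mapsto\bar e_j\otimes t^k$. Both $\bar\cI$ and $\cK$ contain $\cN$.

For a fixed $i$ and $m\in\ZZ$, define derivations of $\bar\cF$ by
$\pa_m(e_j[k])=\delta_{ij}\delta_{km}$ and $H_m(e_j[k])=a_{ij}e_j[k+m]$. For
$w$ as in (\ref{ih}), put
$$
\phi(w)=\sum_{s<u,\ j_s=i}a_{ij_u}w_{s,u},
$$
where $w_{s,u}$ is $w$ with the $s$th letter deleted and $k_u$ replaced by
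$k_u+k_s$. Then
\begin{equation}\label{leib}
\phi(yz)=\phi(y)z+y\phi(z)+\sum_m\pa_m(y)H_m(z).
\end{equation}
With $\la$ as in Lemma \ref{pos}, we deduce
\begin{equation}\label{comm}
\phi[e_j[0],y]=[e_j[0],\phi y]+\delta_{ij}\la(y)y-a_{ij}\sum_m\pa_m(y)e_j[m].
\end{equation}
Each $\pa_m$ commutes with each $\ad e_j[k]$. So (\ref{sl2}) holds for
$E=\ad e_i[0]$, with the hypothesis that $\phi y$ and all $\pa_my$ vanish.

\begin{lemma}\label{stable}
For every $i$, the operators $\pa_m$ and $\phi$ preserve $\bar\cI$, $\cK$ and
$\cN$.
\end{lemma}

\begin{proof}
\emph{The ideal $\bar\cI$.} For $z$ of colour $i$ and $t$ of colour $j$, put
$b=d_ia_{ij}$ and
$$
g(z,t)=\frac{\zeta(z,t)}{\zeta(t,z)}=\frac{z-q^bt}{q^bz-t}.
$$
Let $g^+$ and $g^-$ be its expansions at $z=0$ and $z=\infty$. Define
$r_m^\pm(w)$ as the coefficient of $z^m$ in
$$
\sum_{s:\,j_s=i}z^{k_s}\prod_{u>s}g^\pm(z,t_u)\prod_{u\ne s}t_u^{k_u},
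$$
where, in the $s$th summand, a monomial $\prod_{u\ne s}t_u^{l_u}$ is read as
the word $\prod_{u\ne s}e_{j_u}[l_u]$. Single out a variable $z$ of colour $i$
in (\ref{ih}) and group the orderings by its position. This shows that
$i_\hbar(r_m^\pm x)$ is the coefficient of $z^m$ in the corresponding
expansion of $i_\hbar(x)/\prod_{t\ne z}\zeta(t,z)$. Hence the $r_m^\pm$
preserve $\cI$. Since
$$
g^\pm\equiv1\pmod\hbar,\qquad
g^+-g^-\equiv2\hbar b\sum_{k\in\ZZ}(t/z)^k\pmod{\hbar^2},
$$
the reductions of $r_m^+$ and $(r_0^+-r_0^-)/2d_i\hbar$ are $\pa_m$ and
$\phi$. As $\cI$ is saturated, they preserve $\bar\cI$.

\emph{The ideal $\cK$.} Let $\bar e_i,\bar h_i,\bar f_i$ be the Chevalley
generators of $\G$. In the enveloping algebra of $\G\otimes\CC[t,t^{-1}]$, the
image of any $x\in\bar\cF$ satisfies
$$
[x,\bar f_i\otimes1]=\phi(x)+\sum_m\pa_m(x)\,(\bar h_i\otimes t^m).
$$
If $x\in\cK$, the classical PBW theorem forces $\phi x$ and the $\pa_mx$ to
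lie in $\cK$.

\emph{The ideal $\cN$.} Modulo the elements $\rho$, the bracket
$[e_j[k],e_l[k']]$ depends only on $j$, $l$ and $k+k'$. By antisymmetry, the
$e_j[k]$ with a given $j$ then commute. It follows that
$\ad e_j[k_1]\cdots\ad e_j[k_p]\,(e_l[k])$ depends on the modes only through
their sum. So the $H_m$ preserve $\cN$.

By (\ref{leib}), it remains to apply $\pa_m$ and $\phi$ to the generators. The
$\pa_m$ kill $\rho$ and $\theta$. Next, $\phi\rho=0$, because
$$
\phi[e_j[k],e_l[k']]=\delta_{ij}a_{il}e_l[k+k']-\delta_{il}a_{ij}e_j[k+k'].
$$
If $j=i$, then $\phi\theta=0$ by (\ref{sl2}). If $j\ne i$, then (\ref{comm})
gives
$$
\phi\theta=-\delta_{il}a_{ij}(\ad e_j[0])^{-a_{ji}}e_j[k].
$$
This is zero if $a_{ij}=0$, and lies in $\cN$ otherwise.
\end{proof}

\begin{lemma}\label{equal}
$\bar\cI=\cK=\cN$.
\end{lemma}

\begin{proof}
Let $M$ be $\bar\cI$ or $\cK$. Then $M[0]=0$, and we prove
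$M[\al]\subset\cN$ by induction on the height of $\al\ne0$. As $A$ is of
finite type, $(\al,\al)>0$, so $(\eps_i,\al)>0$ for some $i$. Let $y$ be the
image in $\bar\cF/\cN$ of an element of $M[\al]$. By Lemma \ref{stable} and the
induction hypothesis, $\phi y$ and all $\pa_my$ vanish. The derivation $E$ is
nilpotent on each generator of $\bar\cF/\cN$. So (\ref{sl2}) gives $y=0$, as in
Lemma \ref{pos}.
\end{proof}

\subsection{Proofs of Thm.\ \ref{PBWL} and Cor.\ \ref{FO}}

We know that $\wt\cJ\subset\cJ\subset\cI$, that $\bar\cI=\cN$, and that $\cI$
is saturated. Hence $\cI=\wt\cJ+\hbar\cI$, and by iteration
$$
\wt\cJ+\hbar^m\cF=\cJ+\hbar^m\cF=\cI+\hbar^m\cF\qquad(m\ge1).
$$
The module $\cF/\cI$ is free, hence separated. Intersecting over $m$, we get
$\wt U_\hbar L\N_+=U_\hbar L\N_+=\cF/\cI$. The reduction of this algebra is
$\bar\cF/\bar\cI=\bar\cF/\cK=UL\N_+$. This proves 1), 2) and Cor.\ \ref{FO}.
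Taking the inverse limit of the quotients of $\cF$ by the same ideals proves
3). \qed

\subsection{Proof of Thm.\ \ref{dualL}}

The substitution $f_j[l]=e_j[-l]$ matches the defining relations of
$U_\hbar L\N_-$ and $U_\hbar L\N_+$. It turns the constant term of (\ref{BL})
into a bilinear form $B_L$ on $\cF$. The change of variables
$y_{\sigma(s)}=z_s^{-1}$ shows that $B_L$ is symmetric.

Let $x\in\cF[\al]$, and let $(t_1,\dots,t_p)$ be an ordering of $X_\al$, with
colours $j_1,\dots,j_p$. By (\ref{ih}),
$B_L(x,e_{j_1}[l_1]\cdots e_{j_p}[l_p])$ is the coefficient of
$t_1^{l_1}\cdots t_p^{l_p}$ in the expansion of
$i_\hbar(x)/\prod_{s<u}\zeta(t_s,t_u)$ for $t_1\gg\dots\gg t_p$. The radical
of $B_L$ is therefore $\cI$. So $B_L$ induces a nondegenerate form on
$\cF/\cI=U_\hbar L\N_+$. \qed

\end{document}
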